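\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eee}{\mathrm{e}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\pos}{pos}

\begin{document}

\title{\bfseries Monotonicity of the simplex bound for ball packings\\ in constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
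\maketitle

\begin{abstract}
By theorems of Rogers and B\"or\"oczky, the density of a packing of balls of radius $r$ in a $d$-dimensional space of constant curvature is bounded by the density of $d+1$ mutually touching balls in the simplex spanned by their centres. We prove, for every $d\geq2$, that this simplicial density is strictly increasing in $r$ in hyperbolic space and strictly decreasing in $r$ on the sphere. The hyperbolic statement was known for $d\leq3$ and for sufficiently large $d$, and the spherical statement for $d\leq3$. It follows that in every dimension, packings of congruent hyperbolic balls have local density less than the simplicial horoball density
\[
\frac{(d+1)\sqrt d}{2^{(d-1)/2}\,(d-1)\,(d-1)!\;\nu_d},
\]
where $\nu_d$ is the volume of the ideal regular simplex. It also follows that packings of at least $d+2$ congruent caps on the $d$-sphere have density less than Rogers' Euclidean bound. For hyperballs, we show that monotonicity fails in every dimension $d\geq3$. The proofs iterate the description of the vertex cone of a regular simplex by a Gram matrix that depends on the curvature only through a term of rank one.
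\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Motivation and overview}

The centres of $d+1$ mutually touching balls of radius $r$ in a $d$-dimensional space of constant curvature span a regular simplex. The proportion of this simplex covered by the balls is called the simplicial density. It bounds the density of every packing of such balls, as was shown by Rogers~\cite{Rogers} in Euclidean space and by B\"or\"oczky~\cite{Boroczky} in spherical and hyperbolic space; see~\cite[Section~2.2]{GFT} for a survey.

In nonzero curvature the simplicial density depends on $r$, and it is a quotient of volumes that are in general not elementary. The question whether it is monotone in $r$ goes back at least to the work of B\"or\"oczky and Florian~\cite{BF} from 1964. Their affirmative answer in hyperbolic $3$-space is what turns the simplex bound into the well-known bound $0.85327\ldots$, valid for all radii. We answer the question in all dimensions and obtain the following results.

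\begin{itemize}
\item \emph{Monotonicity.} For every $d\geq2$, the simplicial density increases with the radius in hyperbolic space and decreases with the radius on the sphere.
\item \emph{A likelihood ratio ordering.} More generally, we order, as the curvature varies, the laws of the suitably normalized distance from a uniform point of a regular simplex to the nearest vertex.
\item \emph{Density bounds for all radii.} The horoball bound holds for all packings of congruent hyperbolic balls, and Rogers' bound holds on the sphere. The two constants differ by a factor of less than $\sqrt2$.
\item \emph{Hyperballs.} For every $d\geq3$, the simplicial density of hyperballs is not monotone, and its maximum exceeds the horoball bound.
\end{itemize}

Our starting point is an observation of Kabluchko and Schange~\cite[Remark~2.6 and Proposition~5.1]{KS}, who used it to compute angles and volumes: curvature changes the Gram matrices of the local cones of a polytope by a term of rank one. For a regular simplex in any of the three geometries, the vertex figure is accordingly a regular spherical simplex, whose parameter is an increasing M\"obius function of the original one. We iterate this relation, in a radial coordinate for which the domain of integration does not depend on the curvature. Monotonicity then follows by induction on the dimension, and no volume has to be evaluated.

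\subsection{The simplicial density function}

For $\kappa\in\R$, put
\[
\sn t:=\begin{cases}
\sin(\sqrt\kappa\,t)/\sqrt\kappa,&\kappa>0,\\
t,&\kappa=0,\\
\sinh(\sqrt{-\kappa}\,t)/\sqrt{-\kappa},&\kappa<0,
\end{cases}
\qquad\qquad \cs t:=\frac{\dd}{\dd t}\sn t,
\]
so that $\cs^2t+\kappa\sn^2t=1$. Let $\Delta$ be a $d$-dimensional regular simplex of edge length $2r$ in the space of curvature $\kappa$. Here $r>0$ is arbitrary if $\kappa\leq0$, and $2r\sqrt\kappa<\arccos(-1/d)$ if $\kappa>0$. Let $\beta$ be the solid angle of $\Delta$ at a vertex, normalized so that the full angle is $1$, and let $B_r$ be a ball of radius $r$. The \emph{simplicial density} is
\begin{equation}\label{eq:def_delta}
\delta_{d,\kappa}(r):=\frac{(d+1)\,\beta\,\Vol(B_r)}{\Vol(\Delta)}.
\end{equation}
For $\kappa=0$ it does not depend on $r$ and equals Rogers' constant, which we denote by $\sigma_d$. For $d\geq2$, let $\nu_d$ be the volume of the ideal regular simplex in the hyperbolic space $\HH^d$ of curvature $-1$. The \emph{simplicial horoball density} is
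\begin{equation}\label{eq:def_horo}
\delta_d^\infty:=\frac{(d+1)\sqrt d}{2^{(d-1)/2}\,(d-1)\,(d-1)!\;\nu_d}.
\end{equation}

\begin{theorem}[Monotonicity of the simplicial density]\label{theo:main}
Let $d\geq2$.
\begin{itemize}
\item[(a)] The function $\delta_{d,-1}$ is strictly increasing on $(0,\infty)$. Its limits at $0$ and $\infty$ are $\sigma_d$ and $\delta_d^\infty$.
\item[(b)] The function $\delta_{d,1}$ is strictly decreasing on $(0,\frac12\arccos(-\frac1d))$. Its limit at $0$ is $\sigma_d$.
\item[(c)] One has $\delta_{d+1,\kappa}(r)<\delta_{d,\kappa}(r)$ whenever the left-hand side is defined.
\end{itemize}
\end{theorem}

We deduce this from a stronger statement, which treats the three geometries as one family. Put
\[
K:=\kappa\sn^2r,\qquad u_d:=\sqrt{\frac{2d}{d+1}}.
\]
The parameter $K$ ranges over $(-\infty,u_d^{-2})$ and determines $\Delta$ up to a rescaling of the metric. For $x\in\Delta$, let $\varrho(x)$ be the distance from $x$ to the nearest vertex. Let $X$ be uniformly distributed in $\Delta$ with respect to the Riemannian volume, and define
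\[
U_{d,K}:=\frac{\sn\varrho(X)}{\sn r}.
\]
The law of this random variable depends only on $d$ and $K$.

\begin{theorem}[Likelihood ratio ordering]\label{theo:lr}
Let $d\geq1$. For every $K<u_d^{-2}$, the random variable $U_{d,K}$ is concentrated on $(0,u_d)$ and has a positive continuous density $p_{d,K}$ there. If $K_1<K_2<u_d^{-2}$, then $p_{d,K_2}/p_{d,K_1}$ is strictly increasing on $(0,u_d)$, and
\begin{equation}\label{eq:stoch}
\PP[U_{d,K_1}>u]<\PP[U_{d,K_2}>u],\qquad 0<u<u_d.
\end{equation}
\end{theorem}

We shall see that $\delta_{d,\kappa}(r)=\PP[U_{d,K}\leq1]$. For $u>1$, inequality~\eqref{eq:stoch} compares the proportions of regular simplices covered by overlapping balls.

\begin{remark}[Related literature]
For $d=2$, the simplicial density is an elementary function and its monotonicity is classical; see~\cite{LFT}. For $d=3$, part~(a) of Theorem~\ref{theo:main} was proved in~\cite{BF}, and part~(b) was proved later by Florian; see~\cite[Section~2.2]{GFT}. Kellerhals~\cite{Kellerhals} studied the simplicial density function in arbitrary dimension and expressed its horoball limit in terms of $\nu_d$. Thus~\eqref{eq:def_horo} is not new, and we derive it only for completeness. The closest earlier result is due to Marshall~\cite{Marshall}, who used asymptotic volume formulas to obtain the monotonicity in part~(a) for sufficiently large $d$. As far as we know, part~(a) was open in the remaining dimensions $d\geq4$, and part~(b) had not been proved for any $d\geq4$.
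\end{remark}

\subsection{Density bounds for all radii}

The \emph{local density} of a ball in a packing is the volume of the ball divided by the volume of its Dirichlet--Voronoi cell.

\begin{corollary}[Packings in hyperbolic and spherical space]\label{cor:packings}
Let $d\geq2$.
\begin{itemize}
\item[(a)] In a packing of $\HH^d$ by congruent balls of any radius, every ball has local density less than $\delta_d^\infty$.
\item[(b)] Every packing of the sphere $\Sph^d$ by at least $d+2$ congruent caps has density less than $\sigma_d$.
\item[(c)] One has $\sigma_d<\delta_d^\infty<\sqrt2\,\sigma_d$.
\end{itemize}
\end{corollary}

\begin{example}[Hyperbolic $4$-space]
The known value $\nu_4=\frac{2\pi}{3}(2\pi-5\arccos\frac13)$ gives
\[
\delta_{4,-1}(r)<\delta_4^\infty=\frac{5\sqrt2}{24\pi\,(2\pi-5\arccos\frac13)}=0.73046\ldots
\qquad\text{for all }r>0.
\]
\end{example}

\begin{remark}[Related literature]
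Corollary~\ref{cor:packings} identifies the supremum of B\"or\"oczky's bound over all radii. It does not improve his bound at any fixed radius. For large $d$, smaller bounds follow from the theory of spherical codes; see Cohn and Zhao~\cite{CZ}. The constant $\sqrt2$ in part~(c) is best possible, in view of the asymptotic formulas $\sigma_d\sim(d/\eee)2^{-d/2}$ and $\nu_d\sim\eee\sqrt d/d!$, for which see~\cite{Rogers} and~\cite{HM,Marshall}.
\end{remark}

\subsection{Hyperballs}

A \emph{hyperball} of radius $r$ in $\HH^d$ is the set of points within distance $r$ of a hyperplane. A system of $d+1$ hyperplanes at pairwise distance $2r$, none of which separates two others, determines a regular truncated simplex; see Section~\ref{subsec:hyper_setting}. Let $\delta_d^*(r)$ be the proportion of this polytope covered by the corresponding hyperballs.

\begin{theorem}[Simplicial density of hyperballs]\label{theo:hyper}
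Let $d\geq3$. The function $\delta_d^*$ is continuous on $(0,\infty)$ and strictly decreasing on $[2,\infty)$, and
\[
\lim_{r\to0}\delta_d^*(r)=0,\qquad \lim_{r\to\infty}\delta_d^*(r)=\delta_d^\infty.
\]
In particular, $\delta_d^*$ is not monotone. It attains its maximum in $(0,2]$, and this maximum exceeds $\delta_d^\infty$.
\end{theorem}

\begin{remark}[Related literature]
The simplex bound for hyperball packings is due to Miyamoto~\cite{Miyamoto} and Przeworski~\cite{Przeworski}. Szirmai~\cite{Szirmai} showed that $\delta_3^*$ is not monotone. Work on the case $d=4$, in connection with a monotonicity conjecture of Przeworski, is reviewed in~\cite{VS}. We know of no earlier result covering all dimensions.
\end{remark}

\section{Background}

\subsection{The vertex figure of a regular simplex}

We write $\rho$ for the geodesic distance. If $\kappa\neq0$ and two sides of a triangle, of lengths $s$ and $t$, enclose the angle $\psi$, then the length $\ell$ of the third side is given by the law of cosines,
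\begin{equation}\label{eq:cosines}
\cs\ell=\cs s\,\cs t+\kappa\,\sn s\,\sn t\,\cos\psi.
\end{equation}
Let $v_0,\ldots,v_d$ be the vertices of $\Delta$, and put $C:=\cs(2r)=1-2K$. The condition $K<u_d^{-2}$ is equivalent to $C>-1/d$. Note also that $\cs r>0$, $\cs^2r=1-K$ and $\sn(2r)=2\sn r\cs r$.

Let $e_j$ be the unit tangent vector at $v_0$ pointing towards $v_j$. The \emph{vertex figure} $\Delta'$ is the set of unit vectors in the tangent cone $\pos\{e_1,\ldots,e_d\}$, where $\pos$ denotes the positive hull. The following lemma restates the vertex case of~\cite[Proposition~5.1(b)]{KS}.

\begin{lemma}[Vertex figure]\label{lem:figure}
Let $d\geq2$. Then
\begin{equation}\label{eq:gram}
\bigl(\langle e_j,e_k\rangle\bigr)_{j,k=1}^d=\frac{1}{1+C}\bigl(I_d+C\,\mathbf 1\mathbf 1^{\mathsf T}\bigr),
\qquad \mathbf 1=(1,\ldots,1)^{\mathsf T}.
\end{equation}
Hence $\Delta'$ is a regular $(d-1)$-simplex in the unit sphere. If $2r'$ is its edge length, then its parameter is
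\begin{equation}\label{eq:moebius}
K':=\sin^2r'=\frac{1}{4(1-K)}.
\end{equation}
The map $K\mapsto K'$ is an increasing bijection from $(-\infty,u_d^{-2})$ onto $(0,u_{d-1}^{-2})$.
\end{lemma}

\begin{proof}
Let $j\neq k$. For $\kappa\neq0$, formula~\eqref{eq:cosines} gives $C=C^2+(1-C^2)\langle e_j,e_k\rangle$, so that $\langle e_j,e_k\rangle=C/(1+C)$. This also holds for $\kappa=0$, when $C=1$. Thus~\eqref{eq:gram} holds, and $2\sin^2r'=1-C/(1+C)=1/(2-2K)$. The last claim follows from $4(1-u_d^{-2})=u_{d-1}^2$.
\end{proof}

\subsection{Monotone likelihood ratios}

We need a strict form of the standard fact that the likelihood ratio order implies the hazard rate order; see~\cite[Section~1.C]{SS}.

\begin{lemma}[Ratios of tails]\label{lem:tails}
Let $0<L_1\leq L_2$. For $i=1,2$, let $p_i$ be a positive continuous probability density on $(0,L_i)$, and put $S_i(u):=\int_u^{L_i}p_i(v)\,\dd v$. If $p_2/p_1$ is strictly increasing on $(0,L_1)$, then $S_2/S_1$ is strictly increasing on $[0,L_1)$. In particular, $S_2>S_1$ on $(0,L_1)$.
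\end{lemma}

\begin{proof}
For $0<u<L_1$,
\[
S_2(u)\geq\int_u^{L_1}\frac{p_2(v)}{p_1(v)}\,p_1(v)\,\dd v>\frac{p_2(u)}{p_1(u)}\,S_1(u).
\]
Therefore $(S_2/S_1)'=(p_1S_2-p_2S_1)/S_1^2>0$. Finally, $S_1(0)=S_2(0)=1$.
\end{proof}

\subsection{The simplex bound}

The following theorem is needed only for Corollary~\ref{cor:packings}.

\begin{theorem}[B\"or\"oczky~\cite{Boroczky}]\label{theo:boroczky}
Let $\kappa\in\{-1,1\}$ and $r>0$, with $r<\pi/4$ if $\kappa=1$. In a packing of balls of radius $r$ in the $d$-dimensional space of curvature $\kappa$, every ball has local density at most $\delta_{d,\kappa}(r)$.
\end{theorem}

\section{The distance to the nearest vertex}

\subsection{Setting}

Let $d\geq2$. As in~\cite{Rogers,Boroczky}, we consider the part of the simplex closest to one vertex,
\[
W:=\{x\in\Delta:\rho(x,v_0)\leq\rho(x,v_j)\text{ for }j=1,\ldots,d\}.
\]
Up to null sets, $\Delta$ is the disjoint union of $d+1$ congruent copies of $W$. For $\theta\in\Delta'$, let $\psi(\theta)$ be the smallest of the angles between $\theta$ and $e_1,\ldots,e_d$, and put
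\[
U'(\theta):=\frac{\sin\psi(\theta)}{\sin r'}.
\]
If $\theta$ is uniformly distributed in $\Delta'$, then $U'(\theta)$ has the law of $U_{d-1,K'}$, by Lemma~\ref{lem:figure}. Define
\[
b(v):=\Bigl(1-\frac{v^2}{4}\Bigr)^{-1/2},\quad 0\leq v<2,
\qquad\qquad
a(u):=\begin{cases}0,&0\leq u\leq1,\\ 2\sqrt{1-u^{-2}},&u>1.\end{cases}
\]
The function $a$ is continuous and nondecreasing, and it maps $(0,u_d)$ onto $[0,u_{d-1})$. Moreover, $u\leq b(v)$ is equivalent to $a(u)\leq v$.

The next lemma describes $W$ in polar coordinates at $v_0$. What matters is that the function $b$ depends neither on $\kappa$ nor on $r$.

\begin{lemma}[Radial function of $W$]\label{lem:radial}
One has
\[
W=\{\exp_{v_0}(t\theta):\theta\in\Delta',\ 0\leq t\leq t(\theta)\},
\]
where $\cs>0$ on $[0,t(\theta)]$ and
\begin{equation}\label{eq:radial}
\frac{\sn t(\theta)}{\sn r}=b\bigl(U'(\theta)\bigr).
\end{equation}
\end{lemma}

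\begin{proof}
We first note that $W$ does not meet the facet opposite $v_0$. Indeed, place the centre of $\Delta$ at the origin of the Klein model, so that $\Delta$ becomes a Euclidean regular simplex with barycentric coordinates $\lambda_0,\ldots,\lambda_d$. The Euclidean reflection exchanging $v_0$ and $v_j$ is an isometry of the model, so the bisector of these vertices is $\{\lambda_0=\lambda_j\}$. Hence $W=\{\lambda_0=\max_j\lambda_j\}$, and $\lambda_0>0$ on $W$.

Fix $\theta\in\Delta'$, and let $x=\exp_{v_0}(t\theta)$, $t>0$, run through the geodesic segment from $v_0$ to the opposite facet. Let $\psi_j$ be the angle between $\theta$ and $e_j$. For $\kappa\neq0$, formula~\eqref{eq:cosines} yields
\[
\frac{\cs t-\cs\rho(x,v_j)}{\kappa}=2\sn r\,\bigl(\cs t\,\sn r-\sn t\,\cs r\,\cos\psi_j\bigr).
\]
The left-hand side is nonnegative exactly when $t\leq\rho(x,v_j)$. Therefore $x\in W$ if and only if
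\begin{equation}\label{eq:cot}
\frac{\cs t}{\sn t}\geq\frac{\cs r}{\sn r}\,\cos\psi(\theta).
\end{equation}
For $\kappa=0$, the same criterion follows from $\rho(x,v_j)^2-t^2=4r(r-t\cos\psi_j)$.

The left-hand side of~\eqref{eq:cot} is strictly decreasing in $t$ and tends to $\infty$ as $t\to0$. By the first paragraph, \eqref{eq:cot} fails at the far end of the segment. Thus it holds exactly for $t\leq t(\theta)$, where $t(\theta)$ is the unique point of equality.

Write $\theta=\sum_j\mu_je_j$ with $\mu_j\geq0$. Then $1=\sum_j\mu_j\cos\psi_j$, and so $\cos\psi(\theta)>0$. By~\eqref{eq:cot}, this gives $\cs>0$ on $[0,t(\theta)]$. Finally, we square the equality in~\eqref{eq:cot}, add $\kappa$ to both sides and multiply by $\sn^2r$. The result is
\[
\frac{\sn^2r}{\sn^2t(\theta)}=(1-K)\cos^2\psi(\theta)+K=1-(1-K)\sin^2\psi(\theta)=1-\frac{U'(\theta)^2}{4},
\]
where the last step uses~\eqref{eq:moebius}.
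\end{proof}

\subsection{A recursion in the dimension}

Write $S_{d,K}(u):=\PP[U_{d,K}>u]$. The symbol $\propto$ means equality up to a positive factor not depending on $u$.

\begin{proposition}[Recursion for the density]\label{prop:recursion}
Let $d\geq1$ and $K<u_d^{-2}$.
\begin{itemize}
\item[(a)] The random variable $U_{d,K}$ is concentrated on $(0,u_d)$ and has a positive continuous density there. It is given by $p_{1,K}(u)\propto(1-Ku^2)^{-1/2}$ and
\begin{equation}\label{eq:recursion}
p_{d,K}(u)\propto\frac{u^{d-1}}{\sqrt{1-Ku^2}}\;S_{d-1,K'}\bigl(a(u)\bigr),\qquad d\geq2.
\end{equation}
\item[(b)] For $d\geq2$, one has $\delta_{d,\kappa}(r)=1-S_{d,K}(1)$.
\item[(c)] For every $u\geq0$, the function $K\mapsto S_{d,K}(u)$ is continuous on $(-\infty,u_d^{-2})$.
\item[(d)] Let $d\geq2$. As $K\to-\infty$, the function $S_{d,K}$ converges pointwise to the tail function $S_{d,-\infty}$ of the probability density
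\[
p_{d,-\infty}(u)\propto u^{d-2}\,S_{d-1,0}\bigl(a(u)\bigr),\qquad 0<u<u_d.
\]
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Proof of (a).} On an interval $[0,t_0]$ on which $\cs>0$, the substitution $u=\sn t/\sn r$ is increasing, and
\begin{equation}\label{eq:subst}
\sn^{d-1}t\;\dd t=\sn^dr\;\frac{u^{d-1}}{\sqrt{1-Ku^2}}\,\dd u.
\end{equation}
For $d=1$, the distance $\varrho(X)$ is uniform on $[0,r]$, and the claim follows.

Let $d\geq2$, and assume the claim in dimension $d-1$. The volume element in polar coordinates at $v_0$ is $\sn^{d-1}t\,\dd t\,\dd\theta$, and $\varrho=t$ on $W$. For a Borel function $f\geq0$, Lemma~\ref{lem:radial}, formula~\eqref{eq:subst} and Tonelli's theorem give
\begin{align*}
\Vol(\Delta)\,\E f(U_{d,K})
&=(d+1)\sn^dr\int_{\Delta'}\int_0^{b(U'(\theta))}\frac{f(u)\,u^{d-1}}{\sqrt{1-Ku^2}}\,\dd u\,\dd\theta\\
&=(d+1)\sn^dr\,\Vol(\Delta')\int_0^{u_d}\frac{f(u)\,u^{d-1}}{\sqrt{1-Ku^2}}\,S_{d-1,K'}\bigl(a(u)\bigr)\,\dd u.
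\end{align*}
Here we used that $U_{d-1,K'}$ has a density on $(0,u_{d-1})$ and that $b(u_{d-1})=u_d$. This proves~\eqref{eq:recursion}. The right-hand side of~\eqref{eq:recursion} is positive and continuous on $(0,u_d)$, because $Ku_d^2<1$ and $a(u)<u_{d-1}$ there.

\medskip\noindent
\emph{Proof of (b).} In the last display, take for $f$ the indicator function of $[0,1]$. On this interval $S_{d-1,K'}(a(u))=1$. By~\eqref{eq:subst}, the right-hand side equals
\[
(d+1)\Vol(\Delta')\int_0^r\sn^{d-1}t\,\dd t=(d+1)\,\beta\,\Vol(B_r).
\]

\noindent
\emph{Proof of (c).} The factor $(1-Ku^2)^{-1/2}$ is bounded on $(0,u_d)$, locally uniformly in $K$. The claim follows from part~(a) by induction on $d$ and dominated convergence.

\medskip\noindent
\emph{Proof of (d).} As $K\to-\infty$, we have $K'\to0$. After multiplication by $\sqrt{-K}$, the right-hand side of~\eqref{eq:recursion} is at most $u^{d-2}$. By part~(c), it converges to $u^{d-2}S_{d-1,0}(a(u))$. Dominated convergence completes the proof.
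\end{proof}

\subsection{Monotonicity in the curvature and in the dimension}

\begin{proof}[Proof of Theorem~\ref{theo:lr}]
The first assertion is Proposition~\ref{prop:recursion}(a). Let $K_1<K_2<u_d^{-2}$. The function
\[
q(u):=\frac{1-K_1u^2}{1-K_2u^2}
\]
is positive on $(0,u_d)$, and $q'(u)=2u(K_2-K_1)/(1-K_2u^2)^2>0$. For $d=1$, we have $p_{1,K_2}/p_{1,K_1}\propto\sqrt q$, which is strictly increasing.

Let $d\geq2$, and assume that the theorem holds in dimension $d-1$. By~\eqref{eq:recursion},
\[
\frac{p_{d,K_2}(u)}{p_{d,K_1}(u)}\propto\sqrt{q(u)}\;\frac{S_{d-1,K_2'}(a(u))}{S_{d-1,K_1'}(a(u))}.
\]
Lemma~\ref{lem:figure} gives $K_1'<K_2'<u_{d-1}^{-2}$. By the induction hypothesis and Lemma~\ref{lem:tails}, the ratio $S_{d-1,K_2'}/S_{d-1,K_1'}$ is increasing on $[0,u_{d-1})$. Since $a$ is nondecreasing, the second factor in the display is positive and nondecreasing. The product is therefore strictly increasing. In every dimension, \eqref{eq:stoch} now follows from Lemma~\ref{lem:tails}.
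\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
\emph{Proof of (a) and (b).} For $d\geq2$ we have $u_d>1$. By Proposition~\ref{prop:recursion}(b),(c) and~\eqref{eq:stoch}, the density $\delta_{d,\kappa}(r)$ is a continuous, strictly decreasing function of $K$. Its value at $K=0$ is $\sigma_d$. In hyperbolic space, $K=-\sinh^2r$ decreases with $r$. On the sphere, $K=\sin^2r$ increases with $r$, because $r<\pi/2$. This proves the monotonicity and identifies the limits at $0$.

Now let $\kappa=-1$ and $r\to\infty$. By monotone convergence, $\Vol(\Delta)\to\nu_d$. By~\eqref{eq:moebius}, the edge length $2r'$ of $\Delta'$ is asymptotic to $1/\cosh r$. Comparing $\Delta'$ with a Euclidean regular simplex, we get
\[
\Vol(\Delta')\sim\frac{\sqrt d}{2^{(d-1)/2}(d-1)!}\,\cosh^{1-d}r,
\qquad\text{while}\qquad
\int_0^r\sinh^{d-1}t\,\dd t\sim\frac{\cosh^{d-1}r}{d-1}.
\]
The product of the two left-hand sides is $\beta\Vol(B_r)$. Hence $\delta_{d,-1}(r)\to\delta_d^\infty$.

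\medskip\noindent
\emph{Proof of (c).} We claim that $p_{d+1,K}/p_{d,K}$ is strictly increasing on $(0,u_d)$ for all $d\geq1$ and $K<u_{d+1}^{-2}$. For $d=1$, this ratio is proportional to $u$. For $d\geq2$,
\[
\frac{p_{d+1,K}(u)}{p_{d,K}(u)}\propto u\;\frac{S_{d,K'}(a(u))}{S_{d-1,K'}(a(u))},
\]
and the second factor is nondecreasing by induction and Lemma~\ref{lem:tails}. This proves the claim. For $d\geq2$, Lemma~\ref{lem:tails} then gives $S_{d+1,K}(1)>S_{d,K}(1)$.
\end{proof}

For later use we note that Theorem~\ref{theo:main}(a) and Proposition~\ref{prop:recursion}(b),(d) imply
\begin{equation}\label{eq:horo_integral}
\frac1{\delta_d^\infty}-1=(d-1)\int_1^{u_d}u^{d-2}\,S_{d-1,0}\bigl(a(u)\bigr)\,\dd u.
\end{equation}

\begin{example}[The hyperbolic plane]
The random variable $U_{1,0}$ is uniform on $(0,1)$. For $d=2$, formula~\eqref{eq:horo_integral} therefore reads $1/\delta_2^\infty=\int_0^1b(v)\,\dd v=\pi/3$. This is the classical horocycle density $3/\pi$.
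\end{example}

\section{Density bounds for packings}

\subsection{The horoball bound and the Euclidean bound}

\begin{proposition}[Comparison of the two constants]\label{prop:sqrt2}
For every $d\geq2$, one has $\delta_d^\infty<\sqrt2\,\sigma_d$.
\end{proposition}

\begin{proof}
For $d=2$, this follows from $\delta_2^\infty=3/\pi$ and $\sigma_2=\pi/\sqrt{12}$. Let $d\geq3$. Recall that the barycentric coordinates $\lambda_j$ of a uniform point in a Euclidean simplex with $m$ vertices satisfy $\E\sum_j\lambda_j^2=2/(m+1)$.

Consider first a Euclidean regular $d$-simplex of edge length $2$ with $v_0=0$. A uniform point in it has the form $TZ$, where $Z$ is uniform in the facet opposite $v_0$, and $T$ is independent of $Z$ with $\PP[T\leq t]=t^d$ on $[0,1]$. Since $\|Z\|^2=2+2\sum_{j=1}^d\lambda_j^2>1$, Jensen's inequality gives
\begin{equation}\label{eq:sigma_lower}
\sigma_d=(d+1)\,\PP[T\|Z\|\leq1]=(d+1)\,\E\|Z\|^{-d}\geq\frac{d+1}{2^{d/2}}\Bigl(\frac{d+1}{d+3}\Bigr)^{d/2}.
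\end{equation}

Next, realize the ideal regular simplex in the Klein model as a Euclidean regular simplex inscribed in the unit sphere. Its Euclidean volume is $V=\frac{\sqrt{d+1}}{d!}(\frac{d+1}{d})^{d/2}$. A point $Y$ that is uniform in it for Lebesgue measure satisfies $d\,\|Y\|^2=(d+1)\sum_{j=0}^d\lambda_j^2-1$, so that $\E\|Y\|^2=1/(d+2)$. By Jensen's inequality again,
\begin{equation}\label{eq:nu_lower}
\nu_d=V\,\E\bigl(1-\|Y\|^2\bigr)^{-(d+1)/2}\geq\frac{\sqrt{d+2}}{d!}\Bigl(\frac{d+2}{d}\Bigr)^{d/2}.
\end{equation}

Combining~\eqref{eq:def_horo}, \eqref{eq:sigma_lower} and~\eqref{eq:nu_lower} with Bernoulli's inequality, we obtain
\[
\frac{\delta_d^\infty}{\sqrt2\,\sigma_d}
\leq\frac{d}{d-1}\sqrt{\frac{d}{d+2}}\Bigl(1+\frac{2}{d(d+3)}\Bigr)^{-d/2}
\leq\frac{d}{d-1}\sqrt{\frac{d}{d+2}}\;\frac{d+3}{d+4}.
\]
The right-hand side is less than $1$ if and only if
\[
(d-1)^2(d+2)(d+4)^2-d^3(d+3)^2=2d^2(d^2-11)+4d(d^2-8)+32
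\]
is positive. This expression equals $8$ for $d=3$, and each of its terms is positive for $d\geq4$.
\end{proof}

\subsection{Packings of balls and caps}

\begin{proof}[Proof of Corollary~\ref{cor:packings}]
Part~(a) follows from Theorems~\ref{theo:boroczky} and~\ref{theo:main}(a). Part~(c) follows from Theorem~\ref{theo:main}(a) and Proposition~\ref{prop:sqrt2}.

For part~(b), consider a packing of $m\geq d+2$ caps of radius $r$. If $r<\pi/4$, then summing Theorem~\ref{theo:boroczky} over the Dirichlet--Voronoi cells shows that the density is at most $\delta_{d,1}(r)$. By shrinking the caps and passing to the limit, the same is true for $r=\pi/4$.

If $r>\pi/4$, the centres are vectors in $\R^{d+1}$ with pairwise negative scalar products. There are at most $d+2$ such vectors~\cite{Rankin}, so $m=d+2$. The squared norm of their sum is at most $m+m(m-1)\cos2r$. Hence $r\leq r_*:=\frac12\arccos(-\frac1{d+1})$. The sphere is tiled by $d+2$ regular simplices of edge length $2r_*$, with $d+1$ of them at each vertex. By~\eqref{eq:def_delta}, the density of the packing is therefore at most
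\[
\frac{(d+2)\Vol(B_{r_*})}{\Vol(\Sph^d)}=\delta_{d,1}(r_*).
\]
In all cases, Theorem~\ref{theo:main}(b) shows that the density is less than $\sigma_d$.
\end{proof}

\section{The simplicial density of hyperballs}

\subsection{Setting}\label{subsec:hyper_setting}

Fix $d\geq3$ and $r>0$, and put $C:=-\cosh2r$. The matrix $(1-C)I_{d+1}+C\,\mathbf 1\mathbf 1^{\mathsf T}$ has signature $(d,1)$. It is thus the Gram matrix of a basis $n_0,\ldots,n_d$ of Minkowski space. Let $\HH^d$ be the sheet of $\{\langle x,x\rangle=-1\}$ that contains a positive multiple of $n_0+\cdots+n_d$. The hyperplanes $H_i:=\HH^d\cap n_i^\perp$ have pairwise distance $2r$. The \emph{regular truncated simplex} is
\[
P:=\bigl\{x\in\HH^d\cap\pos\{n_0,\ldots,n_d\}:\langle x,n_i\rangle\leq0\text{ for }i=0,\ldots,d\bigr\}.
\]
On $P$ we have $\sinh\rho(x,H_i)=-\langle x,n_i\rangle$. By definition,
\[
\delta_d^*(r)=\frac{\Vol\{x\in P:\min_i\rho(x,H_i)\leq r\}}{\Vol(P)}.
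\]
For integers $m\geq1$, put
\[
h_m(r):=\frac{\sinh r}{\cosh^mr}\int_0^r\cosh^{m-1}t\,\dd t.
\]

\subsection{An integral formula}

The role of the vertex figure is now taken by the facet $P\cap H_0$, which is a regular hyperbolic simplex.

\begin{proposition}[Density of hyperballs]\label{prop:hyper_formula}
Let $K':=-1/(4\sinh^2r)$. Then
\begin{equation}\label{eq:hyper_formula}
\frac{1}{\delta_d^*(r)}-1=\frac{J(r)}{h_d(r)},
\qquad
J(r):=\int_1^{u_d}u^{d-1}\Bigl(u^2+\frac{u^2-1}{\sinh^2r}\Bigr)^{-1/2}S_{d-1,K'}\bigl(a(u)\bigr)\,\dd u.
\end{equation}
\end{proposition}

\begin{proof}
For $j=1,\ldots,d$, put $e_j:=(n_j-Cn_0)/\sinh2r$. These vectors are orthogonal to $n_0$ and have negative scalar product with $n_0+\cdots+n_d$. They satisfy $\langle e_j,e_j\rangle=-1$ and $\langle e_j,e_k\rangle=-C/(1+C)$ for $j\neq k$. Hence they are the vertices of a regular $(d-1)$-simplex $\Delta'\subseteq H_0$. Its edge length $2r'$ satisfies $\cosh2r'=C/(1+C)$, and so its parameter is $-\sinh^2r'=K'$.

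For $x=\sum_i\lambda_in_i$ we have $\langle x,n_i\rangle=C\sum_k\lambda_k+(1-C)\lambda_i$. The part of $P$ closest to $H_0$ is therefore
\[
W=\{x\in\HH^d:\langle x,n_0\rangle\leq0,\ 0\leq\lambda_j\leq\lambda_0\text{ for }j=1,\ldots,d\}.
\]
Up to null sets, $P$ is the disjoint union of $d+1$ congruent copies of $W$.

Write the points with $\langle x,n_0\rangle\leq0$ as $x=\theta\cosh t-n_0\sinh t$, where $\theta\in H_0$ and $t=\rho(x,H_0)$. The volume element is $\cosh^{d-1}t\,\dd t\,\dd\theta$. The projection of $x$ onto $n_0^\perp$ is $\sinh2r\sum_{j\geq1}\lambda_je_j$. Thus the conditions $\lambda_1,\ldots,\lambda_d\geq0$ mean that $\theta\in\Delta'$. Further,
\[
\langle x,n_0\rangle-\langle x,n_j\rangle=\cosh t\,\sinh2r\,\cosh\rho(\theta,e_j)-(1+\cosh2r)\sinh t.
\]
With $\psi(\theta):=\min_j\rho(\theta,e_j)$, the conditions $\lambda_j\leq\lambda_0$ become $\tanh t\leq\tanh r\cosh\psi(\theta)$. This is equivalent to
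\[
\frac{\cosh^2r}{\cosh^2t}\geq1-\sinh^2r\,\sinh^2\psi(\theta)=1-\frac{U'(\theta)^2}{4},
\qquad U'(\theta):=\frac{\sinh\psi(\theta)}{\sinh r'}.
\]
In terms of $u:=\cosh t/\cosh r$, the condition reads $u\leq b(U'(\theta))$. If $\theta$ is uniform in $\Delta'$, then $U'(\theta)$ has the law of $U_{d-1,K'}$.

Since $b\geq1$, the part of $W$ with $t\leq r$ has volume $\Vol(\Delta')\int_0^r\cosh^{d-1}t\,\dd t$. The remaining part has volume
\[
\Vol(\Delta')\cosh^dr\int_1^{u_d}\frac{u^{d-1}\,S_{d-1,K'}(a(u))}{\sqrt{u^2\cosh^2r-1}}\,\dd u=\Vol(\Delta')\,\frac{\cosh^dr}{\sinh r}\,J(r).
\]
Dividing the second volume by the first gives~\eqref{eq:hyper_formula}.
\end{proof}

\subsection{Failure of monotonicity}

\begin{lemma}[The function $h_d$]\label{lem:h}
For every $d\geq3$, the function $h_d$ is strictly decreasing on $[2,\infty)$.
\end{lemma}

\begin{proof}
Fix $r\geq2$, and put $k:=\coth^2r$, so that $1<k<1.1$. Differentiation gives
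\[
h_d'(r)=\bigl(1-(d-k)h_d(r)\bigr)\tanh r.
\]
We must therefore show that
\begin{equation}\label{eq:h_goal}
(d-k)\,h_d(r)>1.
\end{equation}
Put $\gamma:=(d-2)h_{d-2}(r)$ and $s:=\sinh^2r$, so that $k=1+1/s$. The reduction formula
\[
(d-1)\int_0^r\cosh^{d-1}t\,\dd t=\sinh r\cosh^{d-2}r+(d-2)\int_0^r\cosh^{d-3}t\,\dd t
\]
gives $(d-1)h_d(r)=(s+\gamma)/(s+1)$. Hence~\eqref{eq:h_goal} is equivalent to $(s+\gamma)((d-1)s-1)>(d-1)s(s+1)$, which simplifies to
\begin{equation}\label{eq:gamma_goal}
\gamma>\frac{d}{d-k}.
\end{equation}
For $d\geq3$ the right-hand side is less than $1.6$. If $d=3$, then $\gamma=r\tanh r>1.9$. If $d=4$, then $\gamma=2/k>1.8$. If $d\geq5$, we may assume by induction that~\eqref{eq:h_goal} holds for $d-2$, and then
\[
\gamma>\frac{d-2}{d-2-k}>\frac{d}{d-k}.
\]
This proves~\eqref{eq:gamma_goal} in all cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:hyper}]
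Continuity follows from~\eqref{eq:hyper_formula}, Proposition~\ref{prop:recursion}(c) and dominated convergence. The parameter $K'=-1/(4\sinh^2r)$ increases with $r$. By Theorem~\ref{theo:lr}, the integrand defining $J(r)$ is nondecreasing in $r$, so $J$ is positive and nondecreasing. By Lemma~\ref{lem:h}, the quotient $J/h_d$ is strictly increasing on $[2,\infty)$. Hence $\delta_d^*$ is strictly decreasing there.

As $r\to\infty$, we have $K'\to0$ and $h_d(r)\to1/(d-1)$. By dominated convergence, $J(r)/h_d(r)$ tends to the right-hand side of~\eqref{eq:horo_integral}. Thus $\delta_d^*(r)\to\delta_d^\infty$.

It remains to let $r\to0$. Since $d-1\geq2$, Theorem~\ref{theo:lr} and Proposition~\ref{prop:recursion}(d) give $S_{d-1,K'}\geq S_{d-1,-\infty}>0$ on $[0,u_{d-1})$. Also, $u^2+(u^2-1)/\sinh^2r\leq u^2\coth^2r$. Therefore
\[
J(r)\geq c\,\tanh r,\qquad c:=\int_1^{u_d}u^{d-2}\,S_{d-1,-\infty}\bigl(a(u)\bigr)\,\dd u>0.
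\]
On the other hand, $h_d(r)\leq r\tanh r$. It follows that $1/\delta_d^*(r)\geq1+c/r$, and so $\delta_d^*(r)\to0$.
\end{proof}

\end{document}
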